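\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\red}{\operatorname{red}}

\begin{document}

\title{On Schwartz groups and Haar smallness of compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The connected Polish groups that embed in a Polish group with a non-Haar-meager compact subset are determined: they are exactly the Schwartz groups. In particular, it is shown that 1)~every Schwartz group is a closed subgroup of a connected Polish group in which one compact set contains a conjugate of every compact set, and 2)~a separable Fr\'echet space embeds in a Polish group with a non-Haar-null compact subset iff it is a Schwartz space.

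It follows that compact sets in a non-locally compact Polish group, even a connected one, need be neither Haar null nor Haar meager. This answers a question of Dole\v zal, Rmoutil, Vejnar and Vlas\'ak, and of Elekes and Nagy.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Haar null sets were introduced by Christensen \cite{Ch} in 1972 as a substitute for sets of measure zero in groups that carry no Haar measure. Their category counterpart, Haar meager sets, is due to Darji \cite{Da}, and was extended to non-abelian groups in \cite{DRVV}. One of the first things expected of either notion is that compact sets be small whenever the group is not locally compact.

This is known in several cases. For abelian groups it follows from versions of the Steinhaus theorem \cite{Ch,Ja}, which fails for non-abelian groups \cite{So}. For groups with a two-sided invariant metric it was proved by Dougherty \cite{Dou} (Haar null sets, see \cite[Theorem 6.4.2]{EN}) and by Dole\v zal and Vlas\'ak \cite{DV} (Haar meager sets). In an arbitrary non-locally compact Polish group, compact sets are Haar null in the weaker one-sided sense \cite{Dod}, and Imolay-Kocsis and P\'alfy \cite{IP} have recently shown that the typical compact set is Haar null and Haar meager. Whether \emph{all} compact sets are small is asked in \cite[Question 6]{DRVV} for category and in \cite[Question 6.4.1]{EN} for both notions. It is recorded as open in \cite{IP}.

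We show that the answer is negative, and we find all connected groups that can occur inside a counterexample to the category version. The dividing line is a non-commutative form of Grothendieck's Schwartz property \cite{Gr}. By Theorem~\ref{main}, every connected Polish group $A$ falls into exactly one of two classes:
\begin{enumerate}
\item[(I)] $A$ is a Schwartz group, and it is a closed subgroup of a connected Polish group in which some compact set contains a conjugate of every compact set;
\item[(II)] $A$ is not a Schwartz group, and compact sets are Haar meager in every Polish group that contains $A$ as a closed subgroup.
\end{enumerate}
The first class includes $\R^\N$, all nuclear Fr\'echet spaces, and the identity components of the groups of smooth diffeomorphisms of closed manifolds. The second class is treated in Section~\ref{s:dich}. Section~\ref{s:null} gives a parallel result for Haar null sets, which is sharp for Fr\'echet spaces.

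The rest of the paper proves the embedding theorem behind (I). Groups in which every compact set can be moved into every non-empty \emph{open} set were found by Cohen and Kallman \cite{CK}. To obtain a compact target we use endomorphisms which are limits of small inner automorphisms and yet map a neighbourhood of the identity into a compact set (Section~\ref{s:glue}). A group with such endomorphisms is built in Sections~\ref{s:terms}--\ref{s:proof} as a completion of a free product. Completing a free group under prescribed bounds on conjugation is a known device, see \cite{DG}. The difficulty here is to show that the compactness requirements do not make the topology trivial. This rests on a combinatorial theorem on free products, proved in Section~\ref{s:prune}.

\section{Preliminaries}

We let $\N=\{0,1,2,\dots\}$. A \emph{neighbourhood} is always a neighbourhood of the identity $1$.

A Borel set $X$ in a Polish group $G$ is \emph{Haar null} if there is a Borel probability measure $\mu$ on $G$ with $\mu(gXh)=0$ for all $g,h\in G$. It is \emph{Haar meager} if there is a continuous map $f$ from a non-empty compact metric space to $G$ such that $f^{-1}(gXh)$ is meager for all $g,h\in G$.

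\begin{definition}
A set $K\subseteq G$ is \emph{absorbing} if for every compact $C\subseteq G$ there is $g\in G$ with $gCg^{-1}\subseteq K$.
\end{definition}

An absorbing set is a compact catcher in the sense of \cite{EP}. A Borel absorbing set is not Haar null, since every $\mu$ is positive on some compact set. It is not Haar meager either, since the range of every $f$ is compact.

\begin{definition}\label{d:schwartz}
A Polish group $A$ is a \emph{Schwartz group} if for every neighbourhood $W\subseteq A$ there is a continuous homomorphism $\varphi$ of $A$ into a Polish group $P$ such that
\begin{enumerate}
\item[(i)] $\varphi(U)$ is relatively compact for some neighbourhood $U\subseteq A$;
\item[(ii)] $\varphi^{-1}(O)\subseteq W$ for some open neighbourhood $O\subseteq P$.
\end{enumerate}
\end{definition}

For abelian groups, a notion with the same name, defined by a covering condition, is studied in \cite{ACDT}. We use only Definition~\ref{d:schwartz}.

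\begin{example}\label{ex}
Locally compact Polish groups and their countable products are Schwartz groups. So is $\mathrm{Diff}^\infty(M)$ for a closed manifold $M$: take $P=\mathrm{Diff}^k(M)$ and apply the Arzel\`a--Ascoli theorem.

A Fr\'echet space is a \emph{Schwartz space} if for every continuous seminorm $p$ some neighbourhood is totally bounded for $p$. A separable Fr\'echet--Schwartz space is a Schwartz group: let $P$ be the Banach space associated with $p$.
\end{example}

\section{Some basic facts}

We collect the standard results needed below, and indicate proofs of the last two.

\begin{fact}[see {\cite[Chapter 3]{AT}}, {\cite[Chapter 1]{BK}}]\label{f:compl}
Every metrizable group is a dense subgroup of a metrizable group complete in the two-sided uniformity, and closed separable subgroups of the latter are Polish. If $G$ is a Polish group, then:
\begin{enumerate}
\item[\rm(i)] Polish subgroups of $G$ are closed, and quotients of $G$ by closed normal subgroups are Polish;
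\item[\rm(ii)] a continuous homomorphism from a dense subgroup of $G$ to a Polish group extends continuously to $G$;
\item[\rm(iii)] a set $X\subseteq G$ is relatively compact iff for every neighbourhood $V$ there is a finite $E\subseteq G$ with $X\subseteq EV\cap VE$.\qed
\end{enumerate}
\end{fact}

\begin{fact}\label{f:prod}
Let $\varrho$ be a complete compatible metric on a Polish group $G$, and let $U_m$ be the open ball of radius $2^{-m}$ around $1$. Suppose that finite sets $E_m$ are chosen in turn, each inside a sufficiently small neighbourhood depending on the earlier ones. Then
\[
f(x)=x_0x_1x_2\cdots
\]
defines a continuous map on $\prod_m(E_m\cup\{1\})$, and always $x_{m+1}x_{m+2}\cdots\in U_m$.
\end{fact}

\begin{proof}
Require that $\varrho(px,p)<2^{-m-1}$ for $x\in E_m$ and for each of the finitely many products $p=x_i\cdots x_{m-1}$, $i\le m$, including the empty one.
\end{proof}

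\begin{fact}\label{f:free}
Let $\Phi$ be a free product, and let $\Phi_0$ be one of its factors.
\begin{enumerate}
\item[\rm(i)] If $a$ is an element of infinite order in another factor, then the groups $a^p\Phi_0a^{-p}$, $p\in\mathbb Z$, generate their free product.
\item[\rm(ii)] Assume that the factors are Hausdorff groups and $X\subseteq\Phi_0$ is closed. For $i=1,\dots,r$, let $(u_{i,p})_p$ be a sequence which lies in one factor and converges there to $u_i$. If $u_{1,p}\cdots u_{r,p}\in X$ for all $p$, then $u_1\cdots u_r\in X$.
\end{enumerate}
\end{fact}

\begin{proof}
Claim (i) follows from the normal form theorem \cite[Chapter IV]{LS}. We prove (ii) by induction on $r$. It is clear if $r=0$, or if $r=1$ and the sequence lies in $\Phi_0$. If two adjacent sequences lie in the same factor, multiply them. In the remaining case the normal form theorem shows that for each $p$ some $u_{i,p}$ equals $1$. One index $i$ works for infinitely many $p$. Then $u_i=1$, and we drop the $i$th sequence after passing to these $p$.
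\end{proof}

\section{The dichotomy for connected groups}\label{s:dich}

Our main result is as follows.

\begin{theorem}\label{main}
A connected Polish group $A$ satisfies exactly one of\/ {\rm(I)}, {\rm(II)}:
\begin{enumerate}
\item[\rm(I)] $A$ is a Schwartz group, and it embeds as a closed subgroup in a connected Polish group with a compact absorbing set;
\item[\rm(II)] $A$ is not a Schwartz group, and all compact sets are Haar meager in every Polish group that contains $A$ as a closed subgroup.
\end{enumerate}
\end{theorem}

One half of it does not need $A$ to be connected. It will be proved in Section~\ref{s:proof}.

\begin{theorem}\label{embed}
Every Schwartz group embeds as a closed subgroup in a connected Polish group with a compact absorbing set.
\end{theorem}

Applied to $\R^\N$, this gives the following.

\begin{corollary}
There is a connected, non-locally compact Polish group with a compact subset which is neither Haar null nor Haar meager.\qed
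\end{corollary}

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{embed}]
Let $A$ be a connected closed subgroup of a Polish group $G$, and let $K\subseteq G$ be compact and not Haar meager. We have to show that $A$ is a Schwartz group. Given a neighbourhood $W_A\subseteq A$, fix a symmetric open neighbourhood $W\subseteq G$ with $W^7\cap A\subseteq W_A$.

\begin{lemma}\label{l:local}
There are a symmetric compact set $L\subseteq G$ and a neighbourhood $V\subseteq G$ such that for every finite $E\subseteq V$ some $w_E\in W$ satisfies $w_EEw_E^{-1}\subseteq L$.
\end{lemma}

\begin{proof}
Write $G=\bigcup_mh_mW$, where each element of the sequence $(h_m)$ is repeated infinitely often. Suppose that the lemma fails for each of the sets $L=h_m^{-1}K^{-1}Kh_m$. Then we can choose sets $E_m$ as in Fact~\ref{f:prod} so that no $h\in h_mW$ satisfies $hE_mh^{-1}\subseteq K^{-1}K$. Let $f$ be the associated map.

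For some $g,h$ the closed set $f^{-1}(gKh)$ is not meager. So it contains all sequences with a certain initial segment $x_0,\dots,x_{n-1}$. Put $p=x_0\cdots x_{n-1}$. If $m\ge n$ and $x\in E_m$, then both $p$ and $px$ belong to $gKh$, and hence $hxh^{-1}\in K^{-1}K$. Taking $m\ge n$ with $h\in h_mW$, we get a contradiction.
\end{proof}

Fix an ultrafilter on the set of finite $E\subseteq V$ which contains $\{E:v\in E\}$ for each $v\in V$. Being connected, $A$ is generated by $V\cap A$. If $x$ is a product of $n$ elements of $V\cup V^{-1}$, then $w_Exw_E^{-1}\in L^n$ for almost all $E$. Therefore the ultralimit
\[
\theta(x)=\lim_Ew_Exw_E^{-1}
\]
exists for all $x\in A$. The map $\theta:A\to G$ is a homomorphism, possibly discontinuous, and $\theta(V\cap A)\subseteq L$.

Let $Q=\overline{\theta(A)}$ and $Z=\bigcap_U\overline{\theta(U)}$, where $U$ runs over the neighbourhoods in $A$. Then $Z$ is a compact subgroup. It is normalized by $\theta(A)$, hence by $Q$. Also $Z\subseteq\overline{W^3}\subseteq W^4$. Let $P=Q/Z$, and let $\varphi:A\to P$ be induced by $\theta$.

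The sets $\overline{\theta(U)}$, $U\subseteq V$, are compact, so every open set containing $Z$ contains one of them. Thus $\varphi$ is continuous. The set $\varphi(V\cap A)$ is relatively compact. Finally, let $O\subseteq P$ be the image of $W\cap Q$. If $\varphi(x)\in O$, then $\theta(x)\in WZ\subseteq W^5$. As $W^5$ is open, $w_Exw_E^{-1}\in W^5$ for some $E$, and so $x\in W^7\cap A\subseteq W_A$.
\end{proof}

\section{The case of Haar null sets}\label{s:null}

A set of positive measure may miss part of each finite set $E_m$, so the proof of Lemma~\ref{l:local} does not apply to measure. We can still control powers of single elements.

\begin{theorem}\label{null}
Assume that a Polish group $G$ has a neighbourhood $W$ such that
\begin{enumerate}
\item[$(*)$] for every neighbourhood $V$ there is $n$ for which $\{v^n:v\in V\}$ is not covered by finitely many left translates of $W$.
\end{enumerate}
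Then every compact set $K\subseteq G$ is Haar null and Haar meager.
\end{theorem}

\begin{corollary}\label{frechet}
A separable Fr\'echet space $A$ satisfies exactly one of\/ {\rm(I)}, {\rm(II)}:
\begin{enumerate}
\item[\rm(I)] $A$ is a Schwartz space, and it is a closed subgroup of a connected Polish group with a compact set which is neither Haar null nor Haar meager;
\item[\rm(II)] $A$ is not a Schwartz space, and all compact sets are Haar null and Haar meager in every Polish group that contains $A$ as a closed subgroup.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of the theorem]
Put $L=K^{-1}K$, and fix a neighbourhood $W_1$ with $W_1^{-1}W_1\subseteq W$. We choose sets $E_m$ as in Fact~\ref{f:prod}. Let $V$ be the neighbourhood allowed at step $m$, and let $n$ be given by $(*)$. Cover $L^n$ by some number $c$ of left translates of $U_m$. By $(*)$ there is a set $E_m\subseteq V$ of $2c+1$ elements such that $v^{-n}v'^{\,n}\notin W_1^{-1}W_1$ for distinct $v,v'\in E_m$. Let $\mu_m$ be the average of the point mass at $1$ and the uniform measure on $E_m$. We claim that
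\begin{equation}\label{e:34}
h^{-1}U_mh\subseteq W_1\quad\Longrightarrow\quad\mu_m(gKh)\le3/4\ \text{ for all }g.
\end{equation}
Otherwise $gKh$ contains $1$ and at least $c+1$ points $v\in E_m$. These points lie in $h^{-1}Lh$, so their $n$th powers lie in $h^{-1}L^nh$. The latter set is covered by $c$ left translates of $W_1$. Two of the powers fall into the same translate, contrary to the choice of $E_m$.

Let $f$ be as in Fact~\ref{f:prod}, and let $\mu=\prod_m\mu_m$. Fix $g,h$ and put $X=f^{-1}(gKh)$. If all coordinates but the $m$th are fixed, then membership in $X$ means that $x_m\in g'Kh\tau^{-1}$, for some $g'\in G$ and $\tau\in U_m$. For large $m$ the element $h\tau^{-1}$ satisfies the premise of \eqref{e:34} for all $\tau\in U_m$. Thus, for large $m$, the conditional probability of $X$ given $x_0,\dots,x_{m-1}$ is at most $3/4$. By L\'evy's zero-one law, $\mu(X)=0$. So the image of $\mu$ under $f$ witnesses that $K$ is Haar null. As $X$ is closed and $\mu$ has full support, $X$ is also nowhere dense.
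\end{proof}

\begin{proof}[Proof of the corollary]
For Schwartz spaces use Example~\ref{ex} and Theorem~\ref{embed}. Otherwise there is a continuous seminorm for which no neighbourhood is totally bounded. Its unit ball $W_A$ satisfies $(*)$ in $A$. In a Polish group containing $A$, any neighbourhood $W$ with $W^{-1}W\cap A\subseteq W_A$ then satisfies $(*)$.
\end{proof}

The theorem also applies to every separable infinite-dimensional Banach--Lie group. There the $n$th powers of any neighbourhood cover a fixed neighbourhood when $n$ is large, and no neighbourhood is relatively compact.

We do not know whether ``Haar meager'' can be replaced by ``Haar null'' in Theorem~\ref{main}(II) for all connected $A$.

\section{Absorbing sets and approximately inner endomorphisms}\label{s:glue}

We turn to Theorem~\ref{embed}. The next proposition describes the structure that we are going to build.

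\begin{proposition}\label{glue}
Let $G$ be a Polish group with a base of closed symmetric neighbourhoods $V_l$, $l\ge1$, such that $V_{l+1}^2\subseteq V_l$. Let $\theta_j$, $j\ge0$, be continuous endomorphisms of $G$ such that:
\begin{enumerate}
\item[\rm(i)] $\theta_0$ is trivial, and $\theta_j(V_j)$ is relatively compact for $j\ge1$;
\item[\rm(ii)] for all $j,l$ and every compact $D\subseteq G$ there is $b\in G$ with $bDb^{-1}\subseteq\theta_j(D)V_l$, and $b$ can be taken in $V_{j-1}$ if $j\ge2$.
\end{enumerate}
Then $G$ has a compact absorbing set.
\end{proposition}

\begin{proof}
The conjugating element will be an infinite product. The following lemma takes care of its convergence.

\begin{lemma}\label{l:tb}
If $j\ge4$ and $x\in G$, then $V_jx$ is covered by finitely many left translates of $V_{j-3}$.
\end{lemma}

\begin{proof}
The set $\theta_j(V_jx)$ is relatively compact. So $V_jx$ splits into finitely many parts such that $\theta_j(u^{-1}v)\in V_{j+1}$ whenever $u,v$ are in the same part. For such $u,v$, by (ii) there is $b\in V_{j-1}$ with $bu^{-1}vb^{-1}\in V_{j+1}^2\subseteq V_j$. Hence $u^{-1}v\in V_{j-1}V_jV_{j-1}\subseteq V_{j-3}$.
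\end{proof}

We define compact sets $K_i$ and numbers $6\le j(1)<j(2)<\cdots$. Put $K_1=\{1\}$. Given $K_i$, use its compactness to choose $j=j(i)$ so large that
\begin{equation}\label{e:j}
V_{j-2}K_iV_jV_{j-2}\subseteq K_iV_i,
\end{equation}
and let $K_{i+1}$ be the closure of $\theta_j(K_iV_j)$. The set $M=\bigcap_iK_iV_i$ is closed, and it is covered by finitely many left translates of any neighbourhood. Thus $K=M\cap M^{-1}$ is compact by Fact~\ref{f:compl}(iii).

Let $C$ be a symmetric compact set. We find elements $g_i$ with
\[
g_iCg_i^{-1}\subseteq K_iV_{j(i)}.
\]
To get $g_1$, apply (ii) to $\theta_0$. Given $g_i$, apply (ii) to $\theta_{j(i)}$, $l=j(i+1)$ and $D=g_iCg_i^{-1}$, and put $g_{i+1}=bg_i$, where $b\in V_{j(i)-1}$.

For $p\ge i$ we have $g_p\in V_{j(i)-2}\,g_i$. By Lemma~\ref{l:tb} and Fact~\ref{f:compl}(iii), the sequence $(g_p)$ has a cluster point $g$, and $g\in V_{j(i)-2}\,g_i$ for all $i$. Now \eqref{e:j} gives $gCg^{-1}\subseteq M$. As $C$ is symmetric, $gCg^{-1}\subseteq K$.
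\end{proof}

\section{Pruning in free products}\label{s:prune}

This section is purely algebraic. Fix numbers $N,c\ge1$, a group $\Gamma$, and the free product
\[
\Phi=\Gamma*\gen{a_1}*\dots*\gen{a_N}
\]
of $\Gamma$ with $N$ infinite cyclic groups.

\begin{definition}\label{d:item}
\emph{Items} and their \emph{values} in $\Phi$ are defined by recursion. The elements of $\Gamma$ and the letters $a_i^{\pm1}$ are items, and are their own values. Suppose that $1\le i\le N$, $0\le s\le c$, and $u_1,\dots,u_s$ are items \emph{none of which is a letter $a_{i'}^{\pm1}$ with $i'\le i$}. Then the \emph{$i$-bracket} $[u_1\dots u_s]_i$ is an item, with value $a_i|u_1|\cdots|u_s|a_i^{-1}$. The value $|y|$ of a string $y$ of items is the product of their values.

The \emph{depth} of a bracket occurring in $y$ is the number of other brackets that enclose it. An \emph{$m$-pruning} of $y$ is obtained by emptying some brackets of depth at least $m$. The \emph{truncation} $y\res k$ is obtained by emptying all brackets of depth $k$.
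\end{definition}

Changing a string at great depth may change its value. The next theorem shows that the value can be restored by pruning, even after passing to another string.

\begin{theorem}\label{prune}
For every $m$ there is $k\ge m$ with the following property. Let $y,y',y''$ be strings of at most $c$ items such that
\[
|y|\in\Gamma,\qquad y\res k=y'\res k,\qquad|y'|=|y''|.
\]
Then some $m$-pruning of $y''$ has value $|y|$.
\end{theorem}

\begin{proof}
For a set $D$ of items, let $\gen D$ be the subgroup generated by their values. Call $D$ \emph{prunable} if for all $r,m$ there are a number $k$ and a subgroup $\Delta\le\Phi$ such that, for strings $y,y'$ of at most $r$ items from $D$:
\begin{enumerate}
\item[(a)] if $y\res k=y'\res k$, then $|y|\Delta=|y'|\Delta$;
\item[(b)] if $|y|\in\Delta$, then some $m$-pruning of $y$ has value $1$.
\end{enumerate}
We may always increase $k$, and replace $\Delta$ by $\Delta\cap\gen D$.

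It suffices to prove that the set of all items is prunable. Indeed, take $r=c+1$ and $g=|y|$. By (a), the string $g^{-1}y''$ has its value in $\Delta$, and (b) gives the required pruning of $y''$.

\begin{lemma}\label{l:br}
Let $D$ be prunable and contain no letter $a_i^{\pm1}$ with $i\le j$. Then the set $[D]_j$ of all $j$-brackets $[u_1\dots u_s]_j$ with $u_1,\dots,u_s\in D$ is prunable.
\end{lemma}

\begin{proof}
If $k,\Delta$ work for $D$ and $rc,m$, then $k+1$ and $a_j\Delta a_j^{-1}$ work for $[D]_j$ and $r,m$.
\end{proof}

\begin{lemma}\label{l:union}
Let $D_1,D_2$ be prunable, where $D_2$ consists of $j$-brackets and no member of $D_1$ is a $j$-bracket. If $\gen{D_1}$ and $\gen{D_2}$ generate their free product, then $D_1\cup D_2$ is prunable.
\end{lemma}

\begin{proof}
Given $r,m$, take a common $k$ and subgroups $\Delta_i\le\gen{D_i}$, $i=1,2$. Let $X_i$ be the set of left cosets of $\Delta_i$ in $\gen{D_i}$ other than $\Delta_i$. As in van der Waerden's proof of the normal form theorem, $\gen{D_1}*\gen{D_2}$ acts on the finite sequences whose entries lie alternately in $X_1$ and $X_2$. Namely, $g\in\gen{D_i}$ multiplies the first entry if that entry is in $X_i$, and otherwise adds $g\Delta_i$ in front. An entry equal to $\Delta_i$ is dropped. Let $\Delta$ be the stabilizer of the empty sequence.

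(a) Apply the items of $y$ and $y'$ to the empty sequence, from right to left. By induction, after $s$ steps the two sequences coincide, and each entry has the form $|z|\Delta_i$, where $z$ is a string of at most $s$ items from $D_i$. Indeed, the next items $u,u'$ belong to the same $D_i$, and $|uz|\Delta_i=|u'z|\Delta_i$ by (a) for $D_i$.

(b) Use induction on the length of $y$. Split a non-empty $y$ into maximal blocks of items from one $D_i$. If no block has its value in the corresponding $\Delta_i$, then $|y|$ moves the empty sequence. So take the rightmost block whose value is in its $\Delta_i$. It acts on a sequence that does not begin with an element of $X_i$, and therefore fixes it. Hence $y$ without this block still has its value in $\Delta$. Prune the block by (b) for $D_i$, and prune the rest by the inductive hypothesis.
\end{proof}

Let $I_j(D)$ be the least set of items which contains $D$ and the letters $a_i^{\pm1}$, $i\ge j$, and is closed under forming $i$-brackets for $i\ge j$. We prove the following by downward induction on $j=N+1,\dots,1$.
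\begin{enumerate}
\item[$(\dagger_j)$] Let $D$ be a prunable set consisting of elements of $\Gamma$ and of $i$-brackets with $i<j$. If $\gen D,\gen{a_j},\dots,\gen{a_N}$ generate their free product, then $I_j(D)$ is prunable.
\end{enumerate}
This will finish the proof, because $\Gamma$ is prunable with $\Delta=\{1\}$, and $I_1(\Gamma)$ is the set of all items.

Claim $(\dagger_{N+1})$ is trivial. Assume $(\dagger_{j+1})$, and let $D$ be as in $(\dagger_j)$. Put $a=a_j$, $\theta(x)=axa^{-1}$, and $J=I_j(D)\setminus\{a,a^{-1}\}$. By Definition~\ref{d:item}, the letters $a^{\pm1}$ are never entries of an $i$-bracket with $i\ge j$. So all values of items in $J$ lie in the group
\[
\Psi=\Psi_0*\theta(\Psi_0)*\theta^2(\Psi_0)*\cdots,\quad\text{where}\quad\Psi_0=\gen D*\gen{a_{j+1}}*\dots*\gen{a_N}
\]
(see Fact~\ref{f:free}(i)).

\emph{Step 1: bounded nesting of $j$-brackets.} Put $J_{-1}=\varnothing$ and $J_p=I_{j+1}(D\cup[J_{p-1}]_j)\subseteq J$. We have $\Psi=\Psi_0*\theta(\Psi)$ and $\gen{[J_{p-1}]_j}\subseteq\theta(\Psi)$. So Lemmas~\ref{l:br}, \ref{l:union} and $(\dagger_{j+1})$ apply, and all $J_p$ are prunable by induction on $p$.

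\emph{Step 2: $J$ is prunable.} For $u\in J$ and $p\ge0$, define $u^{(p)}\in J_p$ as follows. Members of $D$ and letters are unchanged. If $i>j$, then
\[
[u_1\dots u_s]_i^{(p)}=[u_1^{(p)}\dots u_s^{(p)}]_i.
\]
Finally, $[u_1\dots u_s]_j^{(p)}$ is $[u_1^{(p-1)}\dots u_s^{(p-1)}]_j$ if $p>0$, and is the empty $j$-bracket if $p=0$. Extend this operation to strings. Then $y^{(p)}$ is a $p$-pruning of $y$, and $y^{(p)}\res k$ depends only on $y\res k$. Moreover, $|y^{(p)}|=\rho_p(|y|)$, where $\rho_p$ is the retraction of $\Psi$ that kills the factors $\theta^q(\Psi_0)$, $q>p$.

Given $r,m$, let $k,\Delta$ work for $J_m$. Then $k$ and $\rho_m^{-1}(\Delta)$ work for $J$: in both (a) and (b), pass from $y$ to $y^{(m)}$.

\emph{Step 3: adding $a^{\pm1}$.} Given $r,m$, let $k$ and $\Delta\le\Psi$ work for $J$ and $r,m+2r$. Consider a string $y$ of at most $r$ items from $J\cup\{a,a^{-1}\}$. Let $e$ be the sum of the exponents of its items $a^{\pm1}$. For each other item $u$ of $y$, let $e(u)$ be the same sum taken to the right of $u$. Enclose each such $u$ in $r-e(u)$ nested $j$-brackets, and delete the items $a^{\pm1}$. This gives a string $\hat y$ of at most $r$ items from $J$, and
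\[
|y|=a^e\,\theta^{-r}(|\hat y|).
\]
We claim that $k$ and $\theta^{-r}(\Delta)$ work for $I_j(D)$. If $y\res k=y'\res k$, then $y$ and $y'$ have the same $e$, and $\hat y\res k=\hat y'\res k$. This gives (a). Suppose that $|y|\in\theta^{-r}(\Delta)$. Counting the exponents of $a$ in $\Psi_0*\gen a$, we get $e=0$, and so $|\hat y|\in\Delta$. Thus some $(m+2r)$-pruning of $\hat y$ has value $1$. Fewer than $2r$ brackets were added around each item, so this pruning comes from an $m$-pruning of $y$, which has value $1$ too.
\end{proof}

\section{The embedding theorem: preliminaries}\label{s:terms}

Theorem~\ref{embed} will be derived from the next statement, which handles one homomorphism $\varphi$ of Definition~\ref{d:schwartz} at a time.

\begin{proposition}\label{key}
Let $P$ be a Polish group and $O\subseteq P$ an open neighbourhood. Let $H=\bigcup_{l\in\N}L_l$, where the sets $L_l\subseteq P$ are compact and symmetric, $1\in L_0$, and $L_l^2\subseteq L_{l+1}$. Then there are a connected Polish group $G$ with a compact absorbing set, and a homomorphism $\iota:H\to G$, such that $\iota$ is continuous on each $L_l$ and $\iota^{-1}(V)\subseteq O$ for some neighbourhood $V\subseteq G$.
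\end{proposition}

Fix $P,O,H$ and the sets $L_l$. Let $\Gamma$ be the free product of
\begin{itemize}
\item[--] the group $H$,
\item[--] copies $R_n$ ($n\in\N$) of the additive group $\R$, and
\item[--] infinite cyclic groups $\gen{b_{j,n}}$ ($j\ge1$, $n\in\N$).
\end{itemize}
Let $b_{0,n}\in R_n$ correspond to the real number $1$. Put
\[
F=\Gamma*\gen{a_1}*\gen{a_2}*\cdots,
\]
where the new factors are infinite cyclic. For $j\ge1$ write $b_{j,\infty}=a_j$ and $\theta_j(x)=a_jxa_j^{-1}$, and let $\theta_0(x)=1$. In the topology to be defined, conjugation by $b_{j,n}$ will tend to $\theta_j$ as $n\to\infty$.

For $l\in\N$, let $S_l\subseteq\Gamma$ consist of $L_l$, the intervals $[-l,l]\subseteq R_n$ with $n<l$, and the elements $b_{j,n}^{\pm1}$ with $1\le j\le l$ and $n<l$. The set $S=\bigcup_lS_l$ generates $\Gamma$. We define a metric $d$ on $S$. On $H$ it is a left-invariant metric compatible with the topology of $P$. On the other factors it is the usual metric of $\R$ or $\mathbb Z$. For $u,v$ in different factors, $d(u,v)=d(u,1)+d(1,v)$. Each $S_l$ is compact and symmetric, and inversion is continuous on $S$.

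\begin{definition}[words]
A \emph{word} is a finite string of letters and brackets. A \emph{letter} is an element of $S$ or one of the $a_j^{\pm1}$. A \emph{bracket} has the form $[w]_{j,n}$, where $w$ is a word, $j\in\N$, and $n\in\N\cup\{\infty\}$. The \emph{value} $|w|\in F$ is computed by multiplication, with
\[
|[w]_{0,\infty}|=1,\qquad|[w]_{j,n}|=b_{j,n}|w|b_{j,n}^{-1}\quad\text{otherwise}.
\]
The formal inverse $w^{-1}$ reverses the string and inverts the letters and the contents of the brackets.

Brackets $[w]_{j,\infty}$ with $j\ge1$ are called \emph{main}. Depth, $m$-prunings and $w\res k$ are defined as in Definition~\ref{d:item}, where only main brackets are counted or emptied. The \emph{shape} of a word is obtained by replacing all its letters from $S$ by blanks. We write $w\sim_\delta w'$ if $w,w'$ have the same shape and their corresponding letters from $S$ are at distance less than $\delta$.

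An \emph{$N$-word} is a word whose letters lie in $S_N\cup\{a_j^{\pm1}:j\le N\}$. The word $\red_Nw$ is obtained from $w$ in two steps. First, the letters $b_{j,n}^{\pm1}$ with $j>N$ (including $n=\infty$) are replaced by $1$. Then every index $n\ge N$ is replaced by $\infty$, both in brackets and in the letters $b_{j,n}^{\pm1}$ with $j\ge1$.
\end{definition}

The terms defined next record the ways in which an element is forced into the $l$th neighbourhood.

\begin{definition}[terms]
A \emph{term} $t$ of \emph{level} $l\ge1$ is a finite tree built by the following rules, which also assign a word $w(t)$ to it.
\begin{enumerate}
\item[(T1)] $t$ is a leaf, and $w(t)$ is a letter $b_{l+1,n}^{\pm1}$ with $n\in\N$, or a letter $u\in S_l$.
\item[(T2)] $t$ is a leaf, and $w(t)$ is $[x^{-1}]_{j,\infty}[x]_{j,l}$ or its formal inverse, where $x\in S_l$ and $0\le j\le l$.
\item[(T3)] $t$ has subterms $t',t''$ of level $l+1$, and $w(t)=w(t')w(t'')$.
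\item[(T4)] $t$ has one subterm $t'$ of level $l+1$, and $w(t)$ is either $x\,w(t')\,x^{-1}$ with $x\in S_l$, or $[w(t')]_{j,n}$ with $0\le j\le l$ and $n\in\N$.
\item[(T5)] $t$ has subterms $t',t''$ of level $j$, where $1\le j\le l$, and $w(t)=[w(t')^{-1}w(t'')]_{j,\infty}$.
\end{enumerate}
The word $w_N(t)$ is computed by the same rules, except that every subterm of level greater than $N$ contributes the empty word, and $\red_N$ is applied at the end. It is an $N$-word, and $w_N(t)=w(t)$ for all large $N$.
\end{definition}

\begin{lemma}\label{l:shape}
For fixed $N$ and $k$, the words $w_N(t)\res k$ have finitely many shapes.
\end{lemma}

\begin{proof}
Along a branch of $t$, the level grows at each node not of type (T5), while a node of type (T5) puts its subterms inside a main bracket. So only nodes within distance $N(k+1)$ of the root contribute to $w_N(t)\res k$. The indices that occur satisfy $j\le N$ and $n\in\{0,\dots,N-1,\infty\}$.
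\end{proof}

To \emph{flatten} a word, delete the brackets $[w]_{0,\infty}$ with their contents, replace $[w]_{j,n}$ by $b_{j,n}\,w\,b_{j,n}^{-1}$ for finite $n$, and regard each main bracket $[w]_{j,\infty}$ as a $j$-bracket. This preserves the value, and the depth of each remaining main bracket.

\begin{lemma}\label{l:flat}
Let $c=2\cdot4^N$. If $t$ has level $l\le N$, then $w_N(t)$ flattens to a string of at most $4^{N+1-l}$ items in the sense of Definition~\ref{d:item}, and none of these items is a letter $a_i^{\pm1}$ with $i\le l$.
\end{lemma}

\begin{proof}
Use induction on $t$. Rule (T1) gives an element of $\Gamma$ or $a_{l+1}^{\pm1}$. Rule (T2) gives at most four items, each an element of $\Gamma$ or a bracket around one. Rule (T3) doubles the bound on the length. Rule (T4) adds two elements of $\Gamma$, or deletes everything, or forms a $j$-bracket, which is allowed because $j\le l$. Rule (T5) forms a $j$-bracket with at most $2\cdot4^N$ entries, none of which is $a_i^{\pm1}$ with $i\le j$.
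\end{proof}

Thus Theorem~\ref{prune} applies to the words $w_N(t)$. It also applies to all words obtained from them by pruning, by deleting segments, or by changing letters within $S$.

\section{The embedding theorem: choice of parameters}\label{s:param}

\begin{definition}
Let $k_l\in\N$ and $\delta_l>0$ be given. A node of level $l$ is \emph{legal} if it meets the following conditions:
\begin{itemize}
\item[--] if it has type (T1) with a letter $u\in S_l$, then $d(u,1)<\delta_l$;
\item[--] if it has type (T5), then $w_l(t')\res k_l\sim_{\delta_l}w_l(t'')\res k_l$.
\end{itemize}
A term is \emph{$N$-legal} if all its nodes of level at most $N$ are legal, and \emph{legal} if all its nodes are. Let $B_l\subseteq F$ be the set of values $|w(t)|$ of legal terms of level $l$.
\end{definition}

\begin{theorem}\label{param}
The parameters $k_l,\delta_l$ $(l\ge1)$ can be chosen so that $H\cap B_1\subseteq O$.
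\end{theorem}

\begin{proof}
Together with the parameters, we choose $m_N\in\N$ and $\eta_N>0$ such that the following holds.
\begin{enumerate}
\item[$(*_N)$] If $t$ is an $N$-legal term of level $1$, $w'$ is an $m_N$-pruning of $w_N(t)$, and $w''\sim_{\eta_N}w'$ is an $N$-word, then $|w''|\notin H\setminus O$.
\end{enumerate}
This suffices, since $w_N(t)=w(t)$ for large $N$. Note that $(*_N)$ involves only the parameters of levels $l\le N$. As $w_0(t)$ is empty, $(*_0)$ holds with $m_0=0$ and $\eta_0=1$.

The inductive step uses the following observation.

\begin{lemma}\label{l:red}
Suppose that a word $y$ has no letters from $R_N\setminus\{1\}$, and that each of its brackets has $j\le N$ and $n\in\{0,\dots,N,\infty\}$. If $|y|\in H$, then $|\red_Ny|=|y|$.
\end{lemma}

\begin{proof}
Write $F=F'*R_N$, where $F'$ is generated by the other factors, and put $b=b_{0,N}$. Let $\pi:F'\to F$ be the homomorphism that fixes $H$ and the groups $R_n$, $n\ne N$, and acts as $\red_N$ on the $b_{j,n}$ with $j\ge1$, $n\le\infty$. The groups $b^pF'b^{-p}$, $p\ge0$, generate their free product $\Psi$. Extend $\pi$ to $\Psi$ by letting it be trivial on the factors with $p>0$. Then $\pi(bub^{-1})=1$ for all $u\in\Psi$. This matches the replacement of $[w]_{0,N}$ by $[w]_{0,\infty}$. By induction on $y$, we get $|y|\in\Psi$ and $\pi(|y|)=|\red_Ny|$. It remains to recall that $\pi$ fixes $H$.
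\end{proof}

Assume $(*_N)$. Apply Theorem~\ref{prune} with $N+1$ in place of $N$ and with $c=2\cdot4^{N+1}$. Let $k$ be the number it gives for $m=m_N$, and let $k'$ be the number it gives for $m=k$. Put
\[
k_{N+1}=k,\qquad m_{N+1}=k'.
\]
We claim that $(*_{N+1})$ holds with $\delta_{N+1}=\eta_{N+1}=1/p$ for some $p\ge1$. Suppose that it fails for every $p$, and let $t_p,w'_p,w''_p$ be the counterexamples.

\emph{Step 1: passing to a limit.} Apply the property of $k'$ to $y=w''_p$ and $y'=y''=w''_p\res k'$. We get a $k$-pruning $z_p$ of $w''_p\res k'$ with $|z_p|=|w''_p|\in H\setminus O$. Since $w''_p\res k'\sim_{1/p}w_{N+1}(t_p)\res k'$, the words $z_p$ have finitely many shapes by Lemma~\ref{l:shape}. Their letters from $S$ lie in the compact set $S_{N+1}$, which is contained in finitely many factors.

After passing to a subsequence, the $z_p$ have one shape and converge letter by letter to a word $z$, each letter staying in one factor. By Fact~\ref{f:free}(ii),
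\[
g=|z|\in H\setminus O.
\]
As $z_p\res k=w''_p\res k$, the words $v_p=w_{N+1}(t_p)\res k$ converge to $z\res k$.

\emph{Step 2: removing level $N+1$.} Call a node of $t_p$ \emph{critical} if its level is $N+1$ and all its ancestors have level at most $N$. Each critical node that survives the truncation contributes a segment to $v_p$, possibly formally inverted. Passing to a subsequence again, we may assume that the positions and types of these segments do not depend on $p$. The corresponding segments of $z\res k$ all have value $1$. Indeed, according to the type of the node:
\begin{enumerate}
\item[(T1)] the letter is $1$, either because $\red_{N+1}$ replaces $b_{N+2,n}^{\pm1}$ by $1$, or because it is a limit of letters $u_p$ with $d(u_p,1)<1/p$;
\item[(T2)] the segment is $[x^{-1}]_{j,\infty}[x]_{j,\infty}$, or a pair of empty brackets;
\item[(T3)] the segment is empty;
\item[(T4)] the segment is $xx^{-1}$, or an empty bracket;
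\item[(T5)] the segment has the form $[v^{-1}v]_{j,\infty}$, with $v$ possibly empty, because the node is legal for $k_{N+1}=k$ and $\delta_{N+1}=1/p$.
\end{enumerate}
Let $z^-$ and $v_p^-$ be obtained from $z\res k$ and $v_p$ by deleting these segments. Then $|z^-|=|z\res k|$. Apply the property of $k$ to $y=z$, $y'=z\res k$ and $y''=z^-$. We get an $m_N$-pruning $z^*$ of $z^-$ with $|z^*|=g$.

\emph{Step 3: returning to stage $N$.} The words $v_p^-$ converge to $z^-$, and all their letters and brackets come from nodes of level at most $N$. As $S_N$ is closed, $z^*$ satisfies the assumptions of Lemma~\ref{l:red}, and $\red_Nz^*$ is an $N$-word. Its value is therefore $g$.

Let $v_p^*$ be obtained from $v_p^-$ by emptying the same brackets as in $z^*$. Deleting the segments of critical nodes from $w_{N+1}(t_p)$ and applying $\red_N$ gives $w_N(t_p)$. Under $\red_N$, main brackets remain main and their depths do not decrease. Since $k\ge m_N$, it follows that $\red_Nv_p^*$ is an $m_N$-pruning of $w_N(t_p)$. For large $p$ we have $\red_Nz^*\sim_{\eta_N}\red_Nv_p^*$. As $t_p$ is $N$-legal and $g\in H\setminus O$, this contradicts $(*_N)$.
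\end{proof}

\section{The embedding theorem: the proof}\label{s:proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Choose the parameters by Theorem~\ref{param}. The sets $B_l$ have the following properties:
\begin{enumerate}
\item[(1)] $1\in B_l=B_l^{-1}$ and $B_{l+1}^2\subseteq B_l$;
\item[(2)] $xB_{l+1}x^{-1}\subseteq B_l$ if $x\in S_l$, or if $x=b_{j,n}$ with $j\le l$ and $n\in\N$;
\item[(3)] $B_l$ contains all $b_{l+1,n}$, $n\in\N$, and all $u\in S_l$ with $d(u,1)<\delta_l$;
\item[(4)] $\theta_j(x)^{-1}\,b_{j,l}\,x\,b_{j,l}^{-1}\in B_l$ if $x\in S_l$ and $j\le l$;
\item[(5)] if $1\le j\le l$, then $B_j$ is a finite union of sets $X$ with $\theta_j(X^{-1}X)\subseteq B_l$.
\end{enumerate}
The symmetry of $B_l$ is proved by induction on terms; in (T5) one interchanges $t'$ and $t''$. The rest of (1)--(4) restates (T1)--(T4). For (5), use Lemma~\ref{l:shape} and the compactness of $S_l$ to split the legal terms of level $j$ into finitely many classes, so that any two terms in one class make a legal node of type (T5) and level $l$.

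\emph{The group.} Let $\Sigma$ be the set of all $g\in F$ such that for every $l$ there is $l'$ with $gB_{l'}g^{-1}\cup g^{-1}B_{l'}g\subseteq B_l$. This is a subgroup, and it contains $\Gamma$ by (2). By (1), the sets $B_l\cap\Sigma$ form a base of neighbourhoods for a group topology on $\Sigma$.

\begin{lemma}\label{l:conv}
If $x\in\Gamma$ and $j\ge0$, then $\theta_j(x)\in\Sigma$ and $b_{j,n}xb_{j,n}^{-1}\to\theta_j(x)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We may assume that $x\in S$. Fix $l$. By (4), applied to $x$ and to $x^{-1}$ at a high level, we can write
\[
g=\theta_j(x)=\gamma\beta=\beta'\gamma',\qquad\gamma,\gamma'\in\Gamma,\quad\beta,\beta'\in B_{l+2}.
\]
Take $l'$ such that $\gamma^{-1}B_{l'}\gamma$ and $\gamma'B_{l'}\gamma'^{-1}$ are contained in $B_{l+2}$. Then $g^{-1}B_{l'}g$ and $gB_{l'}g^{-1}$ are contained in $B_{l+2}^3\subseteq B_l$. So $g\in\Sigma$, and the convergence follows from (4).
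\end{proof}

Let $\iota$ be the canonical map of $\Sigma$ into the completion of its Hausdorff quotient, and let $G$ be the closure of $\iota(\Gamma)$. If $u_p\to u$ in $L_l$, then $u^{-1}u_p\to1$ in $L_{l+1}$. So (3) implies that $\iota$ is continuous on each $L_l$. Similarly, it is continuous on each $R_n$. Thus $\iota(\Gamma)$ is generated by a separable set, and $G$ is Polish. The topology of $\Sigma$ is induced by $\iota$, so some neighbourhood $V\subseteq G$ satisfies
\[
H\cap\iota^{-1}(V)\subseteq H\cap B_1\subseteq O.
\]

\emph{The absorbing set.} We now write $b_{j,n}$ for $\iota(b_{j,n})$. The closures $V_l$ of the sets $\iota(B_l\cap\Gamma)$ form a base of closed symmetric neighbourhoods in $G$, with $V_{l+1}^2\subseteq V_l$. By (2),
\[
b_{j,n}V_{l+1}b_{j,n}^{-1}\subseteq V_l\quad\text{for all $n$, whenever $j\le l$}.
\]
So for each $j$ the conjugations by $b_{j,n}$, $n\in\N$, are equicontinuous. By Lemma~\ref{l:conv} they converge on $\iota(\Gamma)$ to the homomorphism $\iota(x)\mapsto\iota(\theta_j(x))$, which is therefore well defined, continuous, and takes values in $G$. It extends to a continuous endomorphism of $G$, still denoted by $\theta_j$.

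We check the assumptions of Proposition~\ref{glue}. Let $j\ge1$. By (5), the symmetric set $\theta_j(\iota(B_j\cap\Gamma))$ is covered by finitely many left translates of any neighbourhood. Its closure is thus compact, and it contains $\theta_j(V_j)$. This gives (i).

For (ii), let $D$ be compact. We may assume that $l\ge j$. Choose a finite $E\subseteq D$ with $D\subseteq EV_{l+2}$. For large $n$,
\[
b_{j,n}Db_{j,n}^{-1}\subseteq\theta_j(E)V_{l+1}V_{l+1}\subseteq\theta_j(D)V_l,
\]
and $b_{j,n}\in V_{j-1}$ for $j\ge2$ by (3). Hence $G$ has a compact absorbing set.

\emph{Connectedness.} The identity component $G_0$ is a closed normal subgroup. It contains each $\iota(R_n)$, and so each $b_{0,n}$. If $x\in\iota(\Gamma)$, then the elements $b_{0,n}xb_{0,n}^{-1}$ lie in $xG_0$ and tend to $1$. Thus $x\in G_0$, and $G_0=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{embed}]
Let $A$ be a Schwartz group. Fix a base of neighbourhoods $W_i$, $i\in\N$, and a dense set $\{q_n:n\in\N\}$ in $A$. For a given $i$, take $P,\varphi,U,O$ as in Definition~\ref{d:schwartz} for $W=W_i$, with $U$ symmetric. Put
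\[
L_l=\bigl(\overline{\varphi(U)}\cup\{\varphi(q_n)^{\pm1}:n\le l\}\bigr)^{2^l}.
\]
Since $A=\bigcup_nq_nU$, the group $H=\bigcup_lL_l$ contains $\varphi(A)$. Proposition~\ref{key} gives a connected Polish group $G_i$ with a compact absorbing set $K_i$, and a homomorphism $\psi_i=\iota\circ\varphi:A\to G_i$. It is continuous because $\varphi(U)\subseteq L_0$, and $W_i$ contains the $\psi_i$-preimage of a neighbourhood.

Therefore $(\psi_i)_i$ is a topological embedding of $A$ into the connected Polish group $\prod_iG_i$. Its image is closed by Fact~\ref{f:compl}(i). The compact set $\prod_iK_i$ is absorbing, since every compact set is contained in the product of its projections.
\end{proof}

The connectedness of $A$ was used in Theorem~\ref{main} only to know that every neighbourhood generates $A$. It would be interesting to describe all closed subgroups of Polish groups with a compact absorbing set, without this assumption.

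\end{document}
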